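# One-loop Corrections to the Curvature Perturbation from a Scalar Field of Arbitrary Mass in Stochastic Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use stochastic gravity to compute the one-loop correction to the curvature power spectrum from a scalar field that couples to the inflaton only through gravity. At leading order in slow roll we obtain the renormalized correction in closed form, in terms of polygamma functions, for any mass and curvature coupling that give a positive effective mass squared. The noise term, the memory term and the backreaction on the background are all included. The result is infrared finite and does not grow with the number of e-folds. For a light field at fixed expansion rate, the memory term is four times the noise term and has the opposite sign. The derivation also yields a sum rule for general de Sitter invariant matter.

## I. Introduction

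Every field present during inflation couples to the metric, and so affects the primordial spectra through loops. Stochastic gravity [1] organizes these loops into a noise term and a memory term in the Einstein-Langevin equation.

Urakawa and Maeda [2] applied this framework to a light scalar field. They found an infrared finite tensor correction, and a scalar correction proportional to $(\kappa H)^4(\eta_V/\varepsilon)^2(1/3+N_k)$. Here $\varepsilon$ and $\eta_V$ are slow-roll parameters and $N_k$ counts the e-folds before horizon crossing. Their calculation drops the memory term and the subhorizon loop momenta, approximates the remaining integral, and cuts it off at the initial horizon.

The tensor correction has since been obtained in renormalized form for conformal fields [3], for massless scalars [4, 5], and for a minimally coupled scalar of arbitrary mass [6].

Less is known about the curvature perturbation. Weinberg [7] computed the logarithm generated by massless spectators; it was revised in [8] and extended to other spins in [9]. Renormalized results exist for the interactions of the inflaton itself [5, 10], and the constancy of the curvature perturbation under heavy-field loops was studied in [11]. Massive loops coupled directly to the inflaton have been treated by spectral methods [12]. To our knowledge, the gravitational loop has not been evaluated as a function of the mass. It is harder than the tensor loop: the vertices break de Sitter invariance, two spin channels contribute, and the background is corrected at the same order.

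In this paper we evaluate that loop, finite part included. The action is

$$
S_{\rm tot}=\int d^4x\sqrt{-g}\Big[\frac{R}{2\kappa^2}+\alpha C_{abcd}C^{abcd}+\beta R^2-\tfrac12(\nabla\phi)^2-V(\phi)-\tfrac12(\nabla\chi)^2-\tfrac12(m^2+\xi R)\chi^2\Big],\tag{1.1}
$$

where $\kappa^2=8\pi G$, $\phi$ is the inflaton, and $\chi$ is in the Bunch-Davies state. We define

$$
\mathcal M^2=m^2+12\xi H^2,\qquad \nu^2=\frac94-\frac{\mathcal M^2}{H^2},\qquad z=\frac14-\nu^2,\qquad \bar\xi=\frac16-\xi .\tag{1.2}
$$

We assume that $\mathcal M^2>0$, and that $\varepsilon=-\dot H/H^2$ and $|\eta_\phi|=|\ddot\phi/H\dot\phi|$ are small compared with both $1$ and $\mathcal M^2/H^2$.

We work to first order in the $\chi$ loop and in $\alpha$ and $\beta$. Inflaton and graviton loops do not depend on $m$ or $\xi$ at this order, and we do not compute them. With many fields $\chi$, whose contributions add, those loops are subleading.

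Section II puts the Einstein-Langevin equation in spectral form, and Sec. III finds the vertices. Section IV solves for the background and the perturbations, which gives the sum rule. Section V computes the noise kernel of $\chi$. Section VI contains the main result, Eqs. (6.7) and (6.8), and its limits. We discuss it in Sec. VII.

## II. Stochastic gravity

The Einstein-Langevin equation is

$$
G_{ab}=\kappa^2\big(T^\phi_{ab}+\langle T_{ab}\rangle[g]+\Xi_{ab}\big),\tag{2.1}
$$

with the $\alpha$ and $\beta$ terms included in $\langle T_{ab}\rangle$. The noise $\Xi_{ab}$ has the symmetrized connected correlator of the matter stress tensor $T_{ab}$. The memory term is the response of $\langle T_{ab}\rangle[g]$ to a metric perturbation $h_{ab}$.

Both are contained in the quadratic closed-time-path effective action $\Gamma[h]$, which is gauge invariant on a self-consistent background [1]. Its two-point function is the sum of the intrinsic and noise-induced fluctuations [13], so we work with $\Gamma$ directly. Action integrals run along the closed path, with the usual $i\epsilon$ prescription at early times. The operator $(\lambda-\Box)^{-1}$ is the path-ordered Bunch-Davies Green function, which acts on a classical source as the retarded one.

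We shall need $\Gamma$ only on exact de Sitter space. We set $H=1$ until the final results.

The fluctuation of a conserved stress tensor splits into two uncorrelated parts [14]:

$$
T_{ab}-\langle T_{ab}\rangle=\theta_{ab}+(\nabla_a\nabla_b-g_{ab}\Box-3g_{ab})S .\tag{2.2}
$$

The transverse traceless part $\theta_{ab}$ has the correlator of a superposition of Fierz-Pauli fields of mass squared $\lambda>2$. Let $\theta_+$ be its component along a unit helicity-two polarization tensor, and let $G_\lambda$ be the scalar Wightman function of mass squared $\lambda=\mu^2+9/4$. We define spectral measures by

$$
\langle SS\rangle=\int d\sigma_0\,G_\lambda,\qquad \langle\theta_+\theta_+\rangle=\int d\rho_2\,G_\lambda,\qquad d\sigma_2=\frac23\,\frac{d\rho_2}{\lambda(\lambda-2)} .\tag{2.3}
$$

Until Sec. V the matter is arbitrary, subject to this decomposition and two conditions:

1. The measure $\sigma_0$ is supported on $\lambda\ge\lambda_0>0$.
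2. The densities of $\sigma_0$ and $\sigma_2$ tend to constants at large $\lambda$, up to power corrections.

We introduce the form factors

$$
\mathcal G_0(\Box)=8\beta+\int\frac{d\sigma_0}{\lambda-\Box},\qquad \mathcal G_2(\Box)=\frac83\alpha+\int\frac{d\sigma_2}{\lambda-\Box}.\tag{2.4}
$$

Logarithmically divergent spectral integrals are cut off at $\lambda=\Lambda^2/H^2$, and the term proportional to $\ln(\Lambda^2/\mu_R^2)$ is dropped.

Let $\delta R$ be the linearized Ricci scalar. Let $B_{ab}[h]$ be the linearized Bach tensor, normalized by $\int C^2=\frac12\int h^{ab}B_{ab}$. Then

$$
\Gamma=\Gamma_E+\frac18\int\delta R\,\mathcal G_0(\Box)\,\delta R+\frac3{16}\int h^{ab}\,\mathcal G_2(\Box-2)\,B_{ab}[h],\tag{2.5}
$$

where $\Gamma_E$ is the quadratic Einstein action about de Sitter space with some constant $\kappa_*^2$ in place of $\kappa^2$. Similar representations appear in [15].

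To prove (2.5), note that the matter couples through $\frac12\int(h^{ab}\theta_{ab}+S\,\delta R)$. The second term of (2.5) therefore reproduces the correlator of $S$ at separated points.

The tensor $B_{ab}$ is transverse and traceless, and equals $(\Box-2)(\Box-4)h_{ab}$ when $h_{ab}$ is. On helicity-two components, $\Box-2$ acts as the scalar $\Box$. The last term of (2.5) thus has the kernel $\frac18\int d\rho_2/(\lambda-\Box)$ on these components, up to contact terms, as required. Each spin-two representation is irreducible, so the other helicities agree as well.

The remainder is a local, gauge invariant, de Sitter invariant quadratic form with at most four derivatives. It is therefore a combination of the Einstein, $(\delta R)^2$ and $C^2$ terms. The last two coefficients are fixed by the large-$\Box$ behavior of (2.4), so they do not depend on $H$. This defines $\alpha$ and $\beta$ at the scale $\mu_R$. The constant $\kappa_*$ will cancel from the answer.

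## III. Vertices and order counting

We use the flat slicing

$$
ds^2=-(1+A)^2dt^2+a^2(dx^i+N^idt)^2,\qquad X=\partial_iN^i,\tag{3.1}
$$

and write $\varphi$ for the inflaton perturbation. The curvature perturbation on uniform-$\phi$ slices is $\zeta=-H\varphi/\dot\phi$.

The mixing between $\varphi$ and the metric is proportional to $\dot\phi$. To order $\dot\phi^2$, the terms quadratic in $A$ and $X$ can therefore be taken from (2.5). Using $V'\simeq-3\dot\phi$, the Lagrangian without the form factors is

$$
a^{-3}\mathcal L=\tfrac12\varphi(\Box-V'')\varphi-\dot\phi A(\dot\varphi-3\varphi)+\dot\phi X\varphi-\kappa_*^{-2}(3A^2+2AX).\tag{3.2}
$$

The operator $\Box$ in the first term is that of the actual slow-roll background. The constraints give

$$
A=\tfrac12\kappa_*^2\dot\phi\,\varphi,\qquad X=-\tfrac12\kappa_*^2\dot\phi\,\dot\varphi .\tag{3.3}
$$

To first order in the loop, the form-factor terms are evaluated on (3.3) with $\kappa_*=\kappa$. We do not impose the equation of motion of $\varphi$.

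Define $v=\kappa^2\dot\phi$. Appendix A shows that for scalar perturbations the last term of (2.5) equals $\frac12\int w\,\mathcal G_2(\Box)\,w$, where $w$ is the amplitude of the Weyl tensor. In the gauge (3.1),

$$
\begin{aligned}
\delta R&=\frac{2k^2}{a^2}A-6\dot A-24A-2\dot X-8X=-v(\Box+2\partial_t+12)\varphi,\\
w&=\frac{k^2}{a^2}A-\dot X-X=-\frac v2(\Box+2\partial_t)\varphi .
\end{aligned}\tag{3.4}
$$

With $j_q=-\frac v2(\Box+2\partial_t+2q)\varphi$, the effective action of the inflaton becomes

$$
\Gamma_\varphi=\frac12\int\Big[\varphi\big(\Box-V''+3\kappa_*^2\dot\phi^2\big)\varphi+j_6\,\mathcal G_0(\Box)\,j_6+j_0\,\mathcal G_2(\Box)\,j_0\Big].\tag{3.5}
$$

The relative correction to the spectrum is thus of order $v^2\simeq2\varepsilon\kappa^2H^2$. Tadpoles, quartic vertices and counterterms are already included through (2.5).

## IV. Perturbation of the Einstein-Langevin equation

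### A. Background

Let $\rho_{\rm dS}(H)$ be the matter energy density in exact de Sitter space. Then

$$
E(H)=3H^2/\kappa^2-\rho_{\rm dS}(H)
$$

is the constant potential that supports the expansion rate $H$.

We expand about the de Sitter space whose rate is the actual one at horizon crossing, $t=t_k$. The inflaton stress tensor, less that of this constant potential, is then a source of order $\varepsilon$. The Weyl tensor vanishes, and

$$
\delta R=-6\varepsilon-24\varepsilon(t-t_k),\qquad \Box\,\delta R=72\varepsilon .
$$

The retarded kernels decay exponentially because $\lambda\ge\lambda_0>0$. The induced value of $S$ is therefore

$$
S=\tfrac12\mathcal G_0(\Box)\,\delta R=\tfrac12\gamma_1\delta R+36\varepsilon\gamma_2,\qquad \gamma_1=8\beta+\int\frac{d\sigma_0}{\lambda},\qquad \gamma_2=\int\frac{d\sigma_0}{\lambda^2}.\tag{4.1}
$$

By (2.2), it carries the energy density $\rho=3S-3\dot S$, with $\rho+p=\ddot S-\dot S$. The linearized Friedmann equations at $t_k$ are

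$$
E(H)=\tfrac12\dot\phi^2+V+\varepsilon(27\gamma_1+108\gamma_2),\qquad \frac{2\varepsilon}{\kappa_*^2}=\dot\phi^2+12\varepsilon\gamma_1 .\tag{4.2}
$$

To one-loop order, the second equation reads

$$
6\varepsilon=3\kappa_*^2\dot\phi^2+18v^2\gamma_1 .\tag{4.3}
$$

The first shows that the matter lags behind its de Sitter value. We define $H_0$ by the Friedmann equation without this lag:

$$
\frac{3H_0^2}{\kappa^2}=\frac12\dot\phi^2+V(\phi)+\rho_{\rm dS}(H_0).\tag{4.4}
$$

Comparing with (4.2) gives

$$
H^4=H_0^4\big[1+v^2(9\gamma_1+36\gamma_2)\big].\tag{4.5}
$$

### B. Scalar perturbations

At one loop, different values of $\lambda$ contribute additively. The $\alpha$ and $\beta$ terms are limits of poles with $\lambda\to\infty$ and weight proportional to $\lambda$. It therefore suffices to treat one pole of unit weight.

Such a pole, with its noise and its memory, is generated by a free field $s$ coupled to $j_q$:

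$$
a^{-3}\mathcal L=\tfrac12\varphi\Box\varphi+\tfrac12s(\Box-\lambda)s-\tfrac v2s(\Box+2q)\varphi-vs\dot\varphi .\tag{4.6}
$$

We substitute

$$
\varphi=\tilde\varphi+v\Big(\frac12+\frac q\lambda\Big)\tilde s,\qquad s=\tilde s-\frac{vq}{\lambda}\tilde\varphi,\tag{4.7}
$$

and use $\int a^3\tilde\varphi\dot{\tilde\varphi}=-\frac32\int a^3\tilde\varphi^2$. Omitting terms that do not affect $\langle\varphi\varphi\rangle$ at order $v^2$, we get

$$
a^{-3}\mathcal L=\frac12\Big[1+v^2\Big(\frac q\lambda+\frac{q^2}{\lambda^2}\Big)\Big]\tilde\varphi\Box\tilde\varphi+\frac{v^2q(q-3)}{2\lambda}\tilde\varphi^2+\frac12\tilde s(\Box-\lambda)\tilde s-v\tilde s\dot{\tilde\varphi}.\tag{4.8}
$$

The field $\tilde s$ is massive and is sourced only by $\dot{\tilde\varphi}$. It decays outside the horizon, so $\varphi\to\tilde\varphi$. Three effects remain.

**The mass term.** It vanishes for $q=0$, and for $q=6$ it sums to $9v^2\gamma_1\tilde\varphi^2$. By (4.3), the total mass squared is

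$$
V''-3\kappa_*^2\dot\phi^2-18v^2\gamma_1=V''-6\varepsilon .
$$

This is the Mukhanov-Sasaki mass on the actual, loop-corrected background, for which $\varphi\propto\dot\phi/H$ is a solution at $k=0$. Hence $\kappa_*$ has cancelled and $\zeta$ freezes. The Mukhanov-Sasaki equation alone would give the spectrum $H^4W_{\rm sr}/4\pi^2\dot\phi^2$, with the usual slow-roll series [16]

$$
W_{\rm sr}=1+2(2-\gamma_E-\ln2)(2\varepsilon+\eta_\phi)-2\varepsilon+\cdots
$$

evaluated at $k=aH$.

**The normalization.** The kinetic term of (4.8) multiplies the spectrum by $1-v^2(q/\lambda+q^2/\lambda^2)$.

**The mixing.** The vertex $v\tilde s\dot{\tilde\varphi}$ is that of quasi-single-field inflation. It multiplies the late-time spectrum by $1+2v^2\mathcal C$, where [17]

$$
\mathcal C=\frac{\pi^2}{4\cosh^2\pi\mu}+\frac18{\rm Re}\Big[\psi^{(1)}\big(\tfrac34+\tfrac{i\mu}2\big)-\psi^{(1)}\big(\tfrac14+\tfrac{i\mu}2\big)\Big],
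$$

analytically continued for $\lambda<9/4$. The reflection formula for $\psi^{(1)}$ cancels the first term and leaves

$$
c(\lambda)\equiv2\mathcal C=\frac14\Big[\psi^{(1)}\big(\tfrac34+\tfrac{i\mu}2\big)+\psi^{(1)}\big(\tfrac34-\tfrac{i\mu}2\big)\Big].\tag{4.9}
$$

At large $\lambda$, $c=1/2\lambda+3/2\lambda^2+\cdots$. At small $\lambda$, $c\simeq9/\lambda^2$.

We now integrate over $\lambda$. As usual in stochastic gravity, the correlator is a distribution in time, so we smear it over a fixed interval of $t$ before moving that interval to the future. Once the mass term is absorbed, the contribution of a heavy pole has a local expansion in $1/\lambda$ that is uniform at late times. Its leading term is removed by the subtraction. The late-time limit can therefore be taken under the integral:

$$
P_\zeta=\frac{H^4W_{\rm sr}}{4\pi^2\dot\phi^2}\Big\{1+v^2\Big[\frac43\alpha-44\beta+\int d\sigma_0\Big(c-\frac6\lambda-\frac{36}{\lambda^2}\Big)+\int d\sigma_2\,c\Big]\Big\}.\tag{4.10}
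$$

With (4.5), this sum rule takes a simpler form:

$$
P_\zeta=\frac{H_0^4W_{\rm sr}}{4\pi^2\dot\phi^2}\Big\{1+v^2\Big[\frac43\alpha+28\beta+\int d\sigma_0\Big(c+\frac3\lambda\Big)+\int d\sigma_2\,c\Big]\Big\}.\tag{4.11}
$$

## V. Noise kernel

We now specialize to $\chi$, first with $\nu$ imaginary. The two-particle states then contain only principal-series representations [18], so (2.2) and (2.3) apply.

We use the following result of Bros et al. [19]. In $d$ spatial dimensions, label the Wightman function $G_{(\nu)}$ by the index of its Hankel modes. Then

$$
G_{(\nu+\delta)}G_{(\nu-\delta)}=\int_0^\infty d\mu^2\,\frac{\sinh\pi\mu}{2^5\pi^{3+d/2}\,\Gamma(\frac d2)}\,\frac{\prod_{e=\pm\nu,\pm\delta}\Gamma(\frac d4+e\pm\frac{i\mu}2)}{\Gamma(\frac d2\pm i\mu)}\;G_{(i\mu)},\tag{5.1}
$$

where $\Gamma(x\pm y)$ means $\Gamma(x+y)\Gamma(x-y)$. For $d=3$ the weight is $\omega_\delta/16\pi^2$, with

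$$
\omega_\delta=\frac{\sinh\pi\mu}{\pi^3}\,\frac{\prod_{e=\pm\nu,\pm\delta}\Gamma(\frac34+e\pm\frac{i\mu}2)}{\Gamma(\frac32\pm i\mu)}.\tag{5.2}
$$

At large $\mu$, $\omega_\delta=1+O(\mu^{-2})$. The operator $\chi^2$ has the spectral measure $\omega_0\,d\lambda/8\pi^2$.

### A. Spin-zero part

The trace of the stress tensor is $-m^2\chi^2-3\bar\xi\,\Box\chi^2$, up to a c-number. By (2.2) its fluctuation is $-3(\Box+4)S$. Since $m^2-12\bar\xi=z$,

$$
d\sigma_0=r^2\,\frac{\omega_0\,d\lambda}{8\pi^2},\qquad r=\bar\xi+\frac{z}{3(\lambda+4)} .\tag{5.3}
$$

### B. Spin-two part

For any $m$ and $\xi$, the helicity-two component is $\theta_+=a^{-2}e_{ij}\partial_i\chi\partial_j\chi$. Averaging over the azimuth about $\mathbf k$ gives

$$
\langle\theta_+\theta_+\rangle_k=\frac{(\tau\tau')^2}{2}\int\frac{d^3p}{(2\pi)^3}\,p_\perp^4\,G_p(\tau,\tau')\,G_{|\mathbf k-\mathbf p|}(\tau,\tau'),\tag{5.4}
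$$

where $\tau$ is conformal time and $G_p$ is the propagator of $\chi$.

The factor $p_\perp^4$ can be absorbed by a shift of dimension. For rotationally symmetric integrands,

$$
\int\frac{d^2p_\perp}{(2\pi)^2}\,p_\perp^4=32\pi^2\int\frac{d^6p_\perp}{(2\pi)^6}.
$$

At fixed Hankel index, the $d=7$ propagator is $(\tau\tau')^2$ times the $d=3$ one. Hence $\rho_2$ is $16\pi^2$ times the weight (5.1) with $d=7$ and $\delta=0$. Lowering the arguments of the Gamma functions, we find

$$
d\sigma_2=\frac{Q}{180(\lambda+4)(\lambda-2)}\,\frac{\omega_0\,d\lambda}{8\pi^2},\tag{5.5}
$$

where

$$
Q=\prod_\pm\big[\mu^2+(\tfrac32\pm2\nu)^2\big]=(\lambda+4)(\lambda-2)-8z(\lambda-2)+4z(3+4z).
$$

Real $\nu$ follows by analytic continuation. For $3/4<\nu<3/2$, one pair of poles of (5.2) crosses the contour. With $\Delta=3/2-\nu$, this adds to $\omega_0\,d\lambda$ a point mass at $\lambda=2\Delta(3-2\Delta)$, of weight

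$$
\frac{4}{\sqrt\pi}\,\frac{\Gamma(\Delta)^2\,\Gamma(\frac32-\Delta)^2}{\Gamma(2\Delta)\,\Gamma(\frac32-2\Delta)} .\tag{5.6}
$$

It appears only in $\sigma_0$, because $Q$ vanishes there. Both conditions of Sec. II hold, and the integrals in (4.11) are analytic in $\nu^2$ for $\nu^2<9/4$. We may therefore evaluate them at imaginary $\nu$ and continue the result.

## VI. Loop corrections to the power spectrum

### A. Closed form

Write $\langle F\rangle_\delta$ for the finite part of $\int d\lambda\,\omega_\delta F$ at $\mu_R=H$, and omit the subscript when $\delta=0$. The two integrals in (4.11) add up to $\mathcal F/8\pi^2$, where

$$
\mathcal F=\Big\langle r^2\Big(c+\frac3\lambda\Big)\Big\rangle+\frac1{180}\Big\langle c\Big[1-\frac{8z}{\lambda+4}+\frac{4z(3+4z)}{(\lambda+4)(\lambda-2)}\Big]\Big\rangle .\tag{6.1}
$$

The difficulty is the trigamma weight $c$. The key observation is that this same function appears when the two masses in the loop are split. Indeed, (4.9) and (5.2) give

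$$
\omega_\delta=\omega_0\big[1+4\delta^2c(\lambda)+O(\delta^4)\big].\tag{6.2}
$$

An integral with the weight $c$ is thus a derivative, with respect to $\delta^2$, of an integral with a rational weight. Appendix B derives the required identities.

Define

$$
b(z)=\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu),\qquad f(z)=z\,b(z),
$$

and let primes on $b$ and $f$ denote $d/dz=-(2\nu)^{-1}d/d\nu$. The results of Appendix B are

$$
I\equiv\Big\langle\frac1\lambda\Big\rangle=-1-f',\qquad Y\equiv\Big\langle\frac{4}{\lambda(\lambda+4)}\Big\rangle=1-zb',\tag{6.3}
$$

$$
J\equiv\langle c\rangle=\tfrac12-\tfrac12f'+\big(\tfrac14-z\big)f'',\tag{6.4}
$$

$$
4z\Big\langle\frac c{\lambda+4}\Big\rangle=I-4zY+3-2J,\tag{6.5}
$$

$$
\frac{4(3+4z)}3\Big\langle\frac c{(\lambda+4)(\lambda-2)}\Big\rangle+\frac{20z}3\Big\langle\frac c{(\lambda+4)^2}\Big\rangle=\frac12+\frac{1-4z}2Y+5zK,\tag{6.6}
$$

where $K=\langle(\lambda+4)^{-2}\rangle$.

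The two integrals on the left of (6.6) enter (6.1) in exactly this combination, with coefficient $z/60$. The terms of (6.1) containing $c$ are therefore

$$
\Big(\bar\xi^2+\frac1{180}\Big)J+\Big(\frac{\bar\xi}6-\frac1{90}\Big)(I-4zY+3-2J)+\frac z{120}\big[1+(1-4z)Y\big]+\frac{z^2}{12}K .
$$

Partial fractions give the remaining term:

$$
\Big\langle\frac{3r^2}\lambda\Big\rangle=3\bar\xi^2I+\Big(\frac{\bar\xi z}2+\frac{z^2}{48}\Big)Y-\frac{z^2}{12}K .
$$

The integral $K$ cancels in the sum. Restoring $H$ and $\mu_R$, we arrive at the main result:

$$
\boxed{\;P_\zeta=\frac{H_0^4\,W_{\rm sr}}{4\pi^2\dot\phi^2}\Big\{1+\kappa^4\dot\phi^2\Big[\frac43\alpha+28\beta+\frac{\mathcal F}{8\pi^2}\Big]\Big\}\;}\tag{6.7}
$$

$$
\boxed{\;\begin{aligned}\mathcal F={}&\xi^2J+\Big(3\xi^2-\frac{7\xi}6+\frac1{10}\Big)I+\Big(\frac1{40}+\frac\xi6-\frac z{80}\Big)zY\\&+\frac z{120}+\frac1{20}-\frac\xi2-\Big(\frac72\bar\xi^2+\frac1{360}\Big)\ln\frac{H^2}{\mu_R^2}\end{aligned}\;}\tag{6.8}
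$$

The functions $I$, $Y$ and $J$ are given by (6.3) and (6.4), and all background quantities are taken at $k=aH$. The neglected terms are of higher order in the loop expansion, or are the loop term multiplied by further slow-roll parameters.

The rate $H_0$ follows from (4.4) and the known energy density [20]. With $\hat m=m/H$, and up to a renormalization of $V$ and $\kappa$,

$$
\rho_{\rm dS}=\frac{H^4}{64\pi^2}\Big[\hat m^2z\,(b-\ln\hat m^2)+\big(12\bar\xi-\tfrac23\big)\hat m^2-72\bar\xi^2+\tfrac1{15}\Big].\tag{6.9}
$$

Differentiating (4.4) gives $\varepsilon=3\dot\phi^2/(H\,dE/dH)$ to the accuracy needed in $W_{\rm sr}$.

One may instead keep the actual rate $H$ in the prefactor, using (4.5). This brings in one further integral, $m^4\langle\lambda^{-2}\rangle$, which describes the lag of the background. We have not reduced that integral to polygamma functions. It is absent from (6.7).

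### B. Special cases and checks

Write $\ell=\ln(H^2/\mu_R^2)$.

**Minimal coupling.** The term $J$ drops out, leaving

$$
\mathcal F=\frac{\hat m^2(6-\hat m^2)}{80}(1-zb')-\frac b{10}+\frac{\hat m^2}{120}-\frac16-\frac\ell{10}.\tag{6.10}
$$

**Conformal field.** For $m=0$ and $\xi=1/6$ we have $b=1-2\gamma_E$ and $b'=1$. Then $\mathcal F=(1+2\gamma_E-\ell)/360$. This equals $(J-\ell/2)/180$, as (6.1) requires.

**Light field.** For $\xi=0$ and $\Delta\simeq m^2/3H^2\ll1$,

$$
\mathcal F=\frac1{4\Delta}+\frac{\gamma_E}5-\frac{17}{30}-\frac\ell{10}+O(\Delta).\tag{6.11}
$$

The leading term gives

$$
\delta P_\zeta=\frac{\kappa^4H^2\langle\chi^2\rangle}{16\pi^2},\qquad \langle\chi^2\rangle=\frac{3H^4}{8\pi^2m^2}.
$$

This is the spectrum of the known $\delta N$ contribution $\zeta\supset\kappa^2\chi^2/4$ [21].

**Strictly massless field.** The point mass (5.6) contributes $1/4\Delta-1/2$ to (6.11). Its weight in $\sigma_0$ is of order $\Delta$, so it disappears from the noise kernel as $m\to0$ at fixed momentum and times. A field with $m=\xi=0$ therefore has only the continuum, and

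$$
\mathcal F=\frac{\gamma_E}5-\frac1{15}-\frac\ell{10}.\tag{6.12}
$$

Here $H_0$ is defined with the energy density of the massless field. Equation (6.12) supplies the finite part of the loop considered in [7]. The logarithms there and in [8] are not directly comparable with ours, since those calculations use the uncorrected background and omit a field redefinition [22].

**Heavy field.** At large $z$,

$$
b=\ln z+\frac2{3z}-\frac1{15z^2}-\frac8{315z^3}+\cdots .
$$

The terms of order $m^2$ cancel in (6.8), and

$$
\begin{aligned}\mathcal F={}&-\Big(\frac72\bar\xi^2+\frac1{360}\Big)\Big(\ln\frac{m^2}{\mu_R^2}+2\Big)+\frac{41}{600}-\frac{7\xi}{18}\\&+\frac{H^2}{m^2}\Big(42\bar\xi^3+\frac{\bar\xi^2}4-\frac{\bar\xi}{36}+\frac{13}{15120}\Big)+O\Big(\frac{H^4}{m^4}\Big).\end{aligned}\tag{6.13}
$$

The first line is a constant shift of $\alpha$ and $\beta$, so the field decouples.

The second line can be tested without using Sec. V or Appendix B. Expand the six-derivative DeWitt-Schwinger action [23] about de Sitter space and write it in the form (2.5). In units of $H^2/8\pi^2m^2$, it contributes

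$$
\delta\mathcal G_0=12\bar\xi^3-\frac{\bar\xi}{45}-\frac1{1890}+\Big(\frac{\bar\xi^2}6+\frac{\bar\xi}{90}+\frac1{3780}\Big)\Box,\qquad \delta\mathcal G_2=\frac{\bar\xi}{15}+\frac{13}{3780}+\frac{\Box}{2520}.
$$

By (4.11) and the large-$\lambda$ expansion of $c$, the constant terms enter with weights $7/2$ and $1/2$, and each $\Box$ term with weight $3/2$. Their sum reproduces all four coefficients in the second line of (6.13).

## VII. Discussions

Equations (6.7) and (6.8) give the spectator contribution to the curvature spectrum at one loop and at leading order in slow roll. They need no infrared cutoff and contain no secular term. The constants $\alpha$ and $\beta$ can shift only the part of $\mathcal F$ that is independent of $H$, so its dependence on $m/H$ is a prediction of the theory. The correction is very small unless there are many fields or light ones.

The result bears on the calculation of Urakawa and Maeda [2] in two ways.

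First, their term proportional to $(\eta_V/\varepsilon)^2$ measures the instantaneous density fluctuation of the loop field. For a spectator it is non-adiabatic, and it decays as $(-k\tau)^{4\Delta}$, the time dependence they found. The part that survives is (6.7), and it has no $1/\varepsilon$ enhancement. In place of $N_k$ it contains the relaxation time $1/2\Delta$. Their momentum integral saturates in the same way when $\eta_V\gg\varepsilon$.

Second, the memory term cannot be neglected. For a light field, the weight in (4.10) is dominated by $9/\lambda^2-36/\lambda^2$. The first term is the variance that the noise builds up over its decay time. The second comes from the delayed response of the matter. At fixed $H$ and $\dot\phi$, the full correction is therefore $-3$ times the noise contribution.

Our expansion does not cover $0<\mathcal M^2\lesssim\varepsilon H^2$, where the spectator no longer follows the background and its initial state matters. It also does not cover the loop of the inflaton itself, which must be combined with graviton loops. The sum rule (4.11) applies to fields with spin and to interacting fields whenever the conditions of Sec. II hold, but we have evaluated it only for the free scalar.

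## Appendix A: Helicity-zero part of the Weyl term

Let $\Phi$ and $\Psi$ be the Newtonian potentials, and set $w=(k/a)^2(\Phi+\Psi)$. In the gauge (3.1) we have $\Psi=(a/k)^2X$ and $\Phi=A-\dot\Psi$, which gives the expression for $w$ in (3.4). The Weyl tensor is purely electric, and $\int C^2=\frac43\int w^2$.

Let $n^a$ be the unit normal to the slices. For a transverse traceless tensor $U_{ab}$ of helicity zero, write $U_{nn}=(k/a)^2u$. The integral $\int h^{ab}U_{ab}$ is gauge invariant, and in the Newtonian gauge it equals

$$
\int h^{ab}U_{ab}=-2\int(\Phi+\Psi)U_{nn}=-2\int wu .
$$

The normalization of $B_{ab}$ then shows that it corresponds to $u=-\frac43w$.

Using $\nabla_an_b=g_{ab}+n_an_b$, together with transversality and tracelessness, we find

$$
(\Box U)_{nn}=(\Box-4\partial_t-8)U_{nn}=(k/a)^2(\Box+2)u .
$$

Thus $\Box-2$ acts on $u$ as the scalar $\Box$. It follows that

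$$
\frac3{16}\int h^{ab}\,\mathcal G_2(\Box-2)B_{ab}=\frac12\int w\,\mathcal G_2(\Box)\,w .
$$

## Appendix B: Loop integration

Take $|{\rm Re}\,\nu|<3/4$ and $\delta$ small. Define

$$
\nu_\pm=\nu\pm\delta,\qquad z_\pm=\tfrac14-\nu_\pm^2,\qquad f_\pm=f(z_\pm),\qquad p(u)=(u^2-4\nu^2)(u^2-4\delta^2).
$$

The values $p_n=p(n)$ that we need are

$$
p_0=4\delta^2(1-4z),\qquad p_1=4z(1-4\delta^2),\qquad p_2=4(3+4z)(1-\delta^2).
$$

### 1. Sums on the sphere

We continue (5.1) to the unit four-sphere, as in [24]. Let $C_L(Z)$ be the zonal harmonics, with $C_L(1)=1$. Then

$$
G_\lambda=\frac1{16\pi^2}\sum_{L\ge0}\frac{(2L+3)(L+1)(L+2)}{\lambda+L(L+3)}\,C_L,\qquad \int G_\lambda C_L=\frac1{\lambda+L(L+3)} .
$$

Project (5.1) on $C_0=1$ and $C_1=Z$, using $(2L+3)ZC_L=(L+3)C_{L+1}+LC_{L-1}$. This gives

$$
\Big\langle\frac1\lambda\Big\rangle_\delta\doteq\sum_{n=\frac32,\frac52,\dots}\frac{2n(n^2-\frac14)}{(n^2-\nu_+^2)(n^2-\nu_-^2)}=2\ln n_{\max}-\frac{f_+-f_-}{z_+-z_-},
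$$

$$
\begin{aligned}\Big\langle\frac1{\lambda+4}\Big\rangle_\delta&\doteq\sum_{j\ge2}\Big\{\frac{j(j^2-1)}{[(j-\frac12)^2-\nu_+^2][(j+\frac12)^2-\nu_-^2]}+(\nu_+\leftrightarrow\nu_-)\Big\}\\&=2\ln j_{\max}-1-\frac{2(f_++f_-)-4\nu\delta(f_+-f_-)-p_0}{p_1}.\end{aligned}
$$

Both sums are done by partial fractions. In the second, the residues at $j=\nu_+\pm\frac12$ are

$$
-\frac{z_+(\nu_+\pm\frac32)}{2\nu_+(1+4\nu\delta\pm2\nu_+)},
$$

and the others follow by symmetry. The product of the two factors $1+4\nu\delta\pm2\nu_+$ is $p_1$.

The sign $\doteq$ means equality up to a divergent constant independent of $\nu$ and $\delta$. This is justified because both sides converge absolutely once the case $\nu=\frac12$, $\delta=0$ is subtracted. In that case $\omega_0=\tanh\pi\mu$, and $\langle(\mu^2+y^2)^{-1}\rangle=-2\psi(y+\frac12)$.

Comparison with this case shows that, in both sums, the finite part is obtained by replacing the logarithmic term by $-1$. Using $p_1-p_0=2(z_++z_-)$, we get

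$$
\Big\langle\frac1\lambda\Big\rangle_\delta=-1-\frac{f_+-f_-}{z_+-z_-},\tag{B1}
$$

$$
p_1\Big\langle\frac1{\lambda+4}\Big\rangle_\delta-p_0\Big\langle\frac1\lambda\Big\rangle_\delta=-2(f_++f_-)-4(z_++z_-).\tag{B2}
$$

### 2. Contour shifts

Regard $\omega_\delta$ as an odd function of $x=i\mu$, and cut the integrals off at $|\mu|=\Lambda$. For $y>0$, oddness gives

$$
\int_{-i\Lambda}^{i\Lambda}\frac{\omega_\delta\,dx}{x\pm y}=\Big\langle\frac1{\mu^2+y^2}\Big\rangle_\delta,\qquad \int_{-i\Lambda}^{i\Lambda}\omega_\delta\,x\,dx=-\langle1\rangle_\delta,\tag{B3}
$$

with the same cutoff on the right. Define

$$
\Omega(x)=\frac{p(x+\frac12)\,\omega_\delta(x-1)}{(x+\frac12)(x+\frac32)}=\frac{16i\sin\pi x}{\pi^3}\,\frac{\prod_{e=\pm\nu,\pm\delta}\Gamma(\frac54+e\pm\frac x2)}{\Gamma(\frac52\pm x)} .
$$

This function is odd, and it is analytic for $|{\rm Re}\,x|\le1$. As ${\rm Im}\,x\to+\infty$ in that strip, Stirling's formula gives

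$$
\Omega=x^2+\tfrac54-6(\nu^2+\delta^2)+O(x^{-2}).
$$

Let $\mathcal T$ be even and analytic in the strip. Apply Cauchy's theorem to $\Omega\mathcal T$ on the rectangle with corners $\pm1\pm i\Lambda$. Opposite sides contribute equally, so with $u=x+\frac32$,

$$
\int_{-i\Lambda}^{i\Lambda}\omega_\delta\,\frac{p(u)}{u(u+1)}\,\mathcal T(x+1)\,dx=\int_{-1+i\Lambda}^{1+i\Lambda}\Omega\,\mathcal T\,dx .\tag{B4}
$$

First take $\mathcal T=1$. We have

$$
\frac{p(u)}{u(u+1)}=x^2+2x+\text{const}+\frac{p_0}u-\frac{p_1}{u+1},
$$

and the right side of (B4) is $-2\Lambda^2+\frac{19}6-12(\nu^2+\delta^2)+o(1)$. We use (B2) and (B3), and discard the terms in $\Lambda^2$ and $\ln\Lambda^2$. The result is

$$
\langle1\rangle_\delta=f_++f_-+2(\nu^2+\delta^2)-\tfrac7{12}.\tag{B5}
$$

Next take $\mathcal T=1/(x^2-\frac94)$. The right side of (B4) tends to $2$. On the left,

$$
\frac{p(u)}{u(u+1)^2(u-2)}=1-\frac{p_0}2\Big(\frac1u-\frac1{u+1}\Big)+\frac{p_2}{18}\Big(\frac1{u-2}-\frac1{u+1}\Big)+\frac{p_1}{3(u+1)^2}.
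$$

Equation (B3) and its derivative with respect to $y$ give

$$
\frac{p_2}3\Big\langle\frac1{(\lambda+4)(\lambda-2)}\Big\rangle_\delta+\frac{5p_1}3\Big\langle\frac1{(\lambda+4)^2}\Big\rangle_\delta-2p_0\Big\langle\frac1{\lambda(\lambda+4)}\Big\rangle_\delta=2 .\tag{B6}
$$

### 3. Expansion in $\delta$

At $\delta=0$, Eqs. (B1) and (B2) give $I=-1-f'$ and $\langle1/(\lambda+4)\rangle=-2-b$. This proves (6.3).

At order $\delta^2$ we use (6.2), together with

$$
f_++f_-=2f+\delta^2\partial_\nu^2f+\cdots,\qquad \partial_\nu^2f=(1-4z)f''-2f',\qquad z_++z_-=2z-2\delta^2 .
$$

Equation (B5) gives $4J=\partial_\nu^2f+2$, which is (6.4).

Equation (B2) gives

$$
4z\Big\langle\frac c{\lambda+4}\Big\rangle-4z(I-Y)-(1-4z)I=2-\tfrac12\partial_\nu^2f=3-2J,
$$

which is (6.5).

At $\delta=0$, the first two terms of (B6) are $2-\frac{20}3zK$ and $\frac{20}3zK$. The $\delta^2$ term of (B6) then shows that the left side of (6.6) equals

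$$
\frac14\Big(2-\frac{20}3zK\Big)+\frac{20}3zK+\frac{1-4z}2Y,
$$

which proves (6.6).
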